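\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spe}{sp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\title{Symplectic resolutions of relative Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
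For every K3 surface with an antisymplectic involution, we determine which of the associated relative Prym varieties are birational to projective symplectic manifolds. If the curves on the quotient surface are rational, the relative Prym variety is a Beauville--Mukai system. Otherwise, a smooth symplectic model exists exactly when their linear system has a base point. In particular, the construction yields no new deformation type of hyperk\"ahler manifolds. The obstruction is a torsion phenomenon for vanishing cycles which cannot occur in a Lagrangian fibration with smooth total space and a section.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Only a few deformation types of compact hyperk\"ahler manifolds are known, and one way to look for more is to compactify symplectic families of abelian varieties. Markushevich--Tikhomirov \cite{MT} introduced a large supply of such families: the Prym varieties of curves on a K3 surface with an antisymplectic involution. There are 75 families of these surfaces, and each carries infinitely many linear systems. Whether the construction can produce a new smooth example has been a motivating question since then; see \cite{ASF} and \cite{SS}. It was answered negatively for general Enriques quotients by Arbarello--Sacc\`a--Ferretti \cite{ASF}, and for certain pluri-anticanonical systems on del Pezzo quotients in \cite{MT}, \cite{Matt} and \cite{SS}. Brakkee--Camere--Grossi--Pertusi--Sacc\`a--Viktorova \cite{BCGPSV} developed the construction for the very general member of each family, and gave criteria for the result to be a (possibly singular) irreducible symplectic variety. In this article we settle the smoothness question for all involutions and all linear systems, with no genericity assumption.

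We now describe the objects. A \textit{Prym datum} $(S,i,D)$ consists of a complex projective K3 surface $S$, an antisymplectic involution $i$, and a smooth connected $i$-invariant curve $D\subset S$ of genus at least two which is not fixed pointwise. The quotient $f:S\to T=S/i$ is branched along a smooth curve $B\in|-2K_T|$. The surface $T$ is an Enriques surface if $B$ is empty, and is rational otherwise. Put
$$
C=f(D),\qquad L=\cO_T(C),\qquad g=g(C),\qquad d=-K_T\cdot L,\qquad n=g-1+d.
$$
The double cover $D\to C$ has $2d$ branch points, and both its Prym variety and the linear system $|L|$ have dimension $n$. Let $|L|^{\circ}$ be the set of members of $|L|$ with smooth preimage. Their Prym varieties form an abelian scheme
$$
\cP\longrightarrow |L|^{\circ},
$$
the \textit{relative Prym variety}, whose total space is symplectic of dimension $2n$. A \textit{smooth model} of $\cP$ is a smooth projective variety which carries a holomorphic symplectic form and is birational to $\cP$. This notion does not depend on a choice of compactification.

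\subsection*{The classification}

\begin{ThmA}[\S\ref{sec-main}]\label{Thm-A}
Let $(S,i,D)$ be any Prym datum with $n\ge2$. Then $\cP$ has a smooth model if and only if one of the following holds:
\begin{itemize}
\item[(a)] $|L|$ has a base point;
\item[(b)] $C$ is rational and $D$ is primitive in $\Pic S$;
\item[(c)] $C$ is rational and $D\sim 2H$ with $H^2=2$.
\end{itemize}
In cases (a) and (b), $\cP$ is birational to a hyperk\"ahler manifold of $K3^{[n]}$ type. In case (c), it is birational to one of OG10 type.
\end{ThmA}

Condition (a) holds exactly when $g\ge1$, the curve $D$ is hyperelliptic and $D\to C$ has at most two branch points (Lemma \ref{Lem-bp}). Conics in $T=\PP^2$ give an example of (c).

\begin{Cor}\label{Cor-res}
Let $n\ge2$ and let $\bar{\cP}$ be a projective compactification of $\cP$ with symplectic singularities. Then $\bar{\cP}$ has a projective symplectic resolution if and only if it is smoothable, if and only if (a), (b) or (c) holds.
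\end{Cor}

\begin{Rem}
The authors of \cite{BCGPSV} expect $\cP$ to be birational to a moduli space of stable sheaves on a K3 surface whenever $D$ is hyperelliptic. This is true if $g=0$ or $d\le1$; see Proposition \ref{Prop-bp} and \S\ref{sec-main}. In the remaining hyperelliptic case, $g\ge1$ and $d=2$, there is no smooth model. If moreover $g$ is squarefree, then every Mukai vector of square $2n-2=2g$ is primitive, so $\cP$ is not birational to any such moduli space with a generic polarisation. Examples with $g=2\mu-2$ are given by $L=2E+\mu A$, $\mu\ge2$, on a general rational elliptic surface with section $E$ and fibre $A$.
\end{Rem}

\subsection*{Vanishing cycles}

In the cases treated before, the obstruction is found at a sheaf $F_1\oplus F_2$ supported on two invariant curves meeting in at least four points. Its extra automorphism of order two produces a $\QQ$-factorial terminal singularity; see \cite{MT}, \cite{ASF} and the discussion in \cite{SS}. Finite stabilisers in codimension at least four, combined with Namikawa's comparison of $\QQ$-factorial terminalisations, are used in the same way for character varieties in \cite{BS} and \cite{Shu}. We detect the involution through monodromy instead. This avoids having to decide which polystable sheaves lie in the closure of $\cP$, and it allows the curves to have arbitrary reduced singularities away from $B$.

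Consider a family of abelian varieties over a dense Zariski open subset of a smooth variety $\Sigma$, and a point $b\in\Sigma$. Let $\Lambda$ be the first integral homology group of a fibre near $b$. The local monodromy group $\Gamma$ at $b$ is generated by the monodromies $m$ along the meridians of the discriminant near $b$. Put
\begin{equation}\label{eq-V}
V=\sum_m\big(\Lambda\cap(m-1)\Lambda_{\QQ}\big)\subset\Lambda .
\end{equation}
We say that the family is \textit{saturated at $b$} if $\Lambda^{\Gamma}\cap V_{\QQ}\subset V$.

\begin{ThmA}[\S\ref{sec-van}]\label{Thm-B}
Let $\pi:Y\to\Sigma$ be a projective Lagrangian fibration between smooth quasi-projective varieties, with no multiple fibres in codimension one. Then $\pi$ is saturated at every point of $\Sigma$.
\end{ThmA}

The curves at which $\cP$ fails to be saturated generalise those of Friedman--Smith \cite{FS}. For stable curves, the same factor of two is responsible for the indeterminacy of the Prym map (\cite{ABH}, \cite{Vol}). A large part of our work consists in finding such a curve in every relevant linear system, after a deformation of the Prym datum.

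Monodromy does not change when $\cP$ is replaced by a torsor, so the method also applies to twisted relative Prym varieties. Here we do need genericity, as well as the recent theorem that Lagrangian fibrations of hyperk\"ahler manifolds have no multiple fibres in codimension one (\cite{Kim}, \cite{KOS}, \cite{KV}). Neither is needed for Theorem \ref{Thm-A}.

\begin{ThmA}[\S\ref{sec-main}]\label{Thm-C}
Suppose that $L$ is ample and base point free, that $g\ge1$, and that $(S,i,D)$ is very general in its deformation space. Then no projective hyperk\"ahler manifold has a Lagrangian fibration onto $|L|$ which is generically a torsor under $\cP$.
\end{ThmA}

\subsection*{Organisation of the article}

Section \ref{sec-pre} lists the results that we quote. Theorem \ref{Thm-B} is proved in Section \ref{sec-van}. Section \ref{sec-prym} treats linear systems with base points, constructs minimal models and deformations of $\cP$, and defines the obstructing curves. Section \ref{sec-exist} shows that these curves exist. The proofs of the main results are completed in Section \ref{sec-main}.

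\section{Preliminaries}\label{sec-pre}

All varieties are complex, and homology has integral coefficients unless stated otherwise.

\subsection{Symplectic varieties and minimal models}

A \textit{Lagrangian fibration} is a proper surjective morphism with connected fibres from a symplectic manifold whose general fibres are Lagrangian. If the base is smooth, we say that it has \textit{no multiple fibres in codimension one} if the coefficients of the pullback of each prime divisor have greatest common divisor one. This holds whenever there is a section.

\begin{Fact}\label{Fact-symp}\hfill
\begin{itemize}
\item[(1)] A $\QQ$-factorial terminal projective variety with numerically trivial canonical class which is birational to a projective symplectic manifold is itself a symplectic manifold. (The two are connected by flops \cite{Kaw}, and these preserve smoothness \cite[Corollary 1]{Nam2}.)
\item[(2)] Let $Y\to X$ be a symplectic resolution of projective varieties. Then every small deformation of $X$ is bimeromorphic to a small deformation of $Y$. (\cite[Theorem 2.2]{Nam1}.)
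\item[(3)] Consider a projective family over a disc whose general fibre is irreducible and birational to a $K$-trivial variety with canonical singularities. Suppose that each fibre has a component of multiplicity one which is not uniruled. After a finite base change, there is a projective family whose fibres are birational to these components and are $K$-trivial with canonical singularities. (\cite[Theorem 1.1 and Remark 1.4]{KLSV}, in the arXiv numbering.)
\item[(4)] Let $W\to\Sigma$ be a surjective morphism of smooth projective varieties with connected fibres. Suppose that $K_W\sim M$, where $M$ is effective and vertical, and that each prime divisor of $\Sigma$ is dominated by a prime divisor not contained in $M$. Then a minimal model program over $\Sigma$ terminates and contracts all of $M$. (\cite[Theorem 1.8]{Bir}.)
\item[(5)] Projective Lagrangian fibrations are equidimensional. (\cite{Mats}.)
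\item[(6)] Let $Y\to\Sigma$ be a projective surjective morphism of smooth varieties and let $b\in\Sigma$. Every rational cohomology class of a nearby smooth fibre which is invariant under the local monodromy group at $b$ comes from $Y_b$. (\cite[Corollaire 6.2.9]{BBD}.)
\end{itemize}
\end{Fact}

\subsection{K3 surfaces}

\begin{Fact}\label{Fact-K3}
Let $S$ be a projective K3 surface and $D\subset S$ a smooth curve of genus at least two.
\begin{itemize}
\item[(1)] Let $H\ne0$ be a nef divisor. If $H^2=0$, then $H\sim mF$ for a genus one pencil $|F|$. If $|H|$ has a base point, then $H\sim\Theta+mF$, where $m\ge2$, $|F|$ is a genus one pencil and $\Theta$ is a $(-2)$-curve with $\Theta F=1$. (\cite{SD}.)
\item[(2)] If $D$ is hyperelliptic, then $|D|$ defines a map of degree two onto a rational surface. Its covering involution is antisymplectic, and it induces the hyperelliptic involution on every smooth member of $|D|$. (\cite{SD}.)
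\item[(3)] Let $\cM$ be the moduli space of semistable sheaves with Mukai vector $(0,D,1-g(D))$, for a generic polarisation. It compactifies the relative Jacobian of the smooth members of $|D|$ and has symplectic singularities. If $D$ is primitive, $\cM$ is a manifold of $K3^{[g(D)]}$ type. If $D\sim2H$ with $H^2=2$, it has a symplectic resolution of OG10 type. Otherwise it is singular, locally factorial and terminal. (\cite{Yos}, \cite{LS}, \cite{KLS}, \cite{PR}.)
\end{itemize}
\end{Fact}

For a Prym datum and a divisor $N$ on $T$, we write
$$
\nu(N)=\chi(N)-1=\tfrac12(N^2-K_TN).
$$
The cohomology of $N$ is the invariant part of that of $f^*N$. Therefore
\begin{equation}\label{eq-nu}
\dim|N|=\nu(N)\quad\text{if $f^*N$ is nef and big, or is an integral curve.}
\end{equation}
In particular $\dim|L|=n$. We denote the anti-invariant part of an $i$-module by a superscript $-$.

\section{Vanishing cycles of Lagrangian fibrations}\label{sec-van}

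In this section $\pi:Y\to\Sigma$ is a projective Lagrangian fibration between smooth quasi-projective varieties, $\sigma$ is the symplectic form, and $\dim\Sigma=n$. Let $\Delta\subsetneq\Sigma$ be a closed subset outside which $\pi$ is smooth. Fix $b\in\Sigma$, a small ball $U$ around $b$, and $t\in U\setminus\Delta$. The fibre $Y_t$ is an abelian variety, and there is a specialisation map
$$
\spe:\Lambda=H_1(Y_t)\longrightarrow H_1(Y_U)=H_1(Y_b).
$$

We first turn an invariant cycle into a circle action. For the use of Hamiltonian flows on singular fibres, compare \cite{HO} and \cite{AF}.

\begin{Prop}\label{Prop-torsion}
If $\gamma\in\Lambda^{\Gamma}$ and $\spe(\gamma)$ is torsion, then $\spe(\gamma)=0$.
\end{Prop}
\begin{proof}
Let $\omega$ be a closed $(1,1)$-form representing an ample line bundle on $Y$. By hard Lefschetz, there is a unique $c\in H^1(Y_t,\QQ)$ such that
$$
\int_{\gamma}\eta=\int_{Y_t}\eta\wedge c\wedge\omega^{n-1}\qquad\text{for all }\eta\in H^1(Y_t,\CC).
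$$
It is $\Gamma$-invariant. By Fact \ref{Fact-symp} (6), it is the class of a closed $1$-form on $Y_U$, again denoted by $c$. Consider the closed current
$$
\alpha=\pi_*(\sigma\wedge c\wedge\omega^{n-1})
$$
on $U$. The form being pushed forward has components of types $(n+1,n)$ and $(n+2,n-1)$, and $\pi_*$ lowers types by $(n,n)$. So $\alpha$ has type $(1,0)$. Being closed, it is a holomorphic $1$-form.

Contracting $\sigma$ with a lift of a tangent vector $u$ at $t$ gives a holomorphic $1$-form $\sigma_u$ on $Y_t$, and all such forms arise in this way. Since $\sigma$ vanishes on $Y_t$, we have $\alpha(u)=\int_{\gamma}\sigma_u$, after changing the sign of $\alpha$ if necessary. The same holds at every point of $U\setminus\Delta$. Define a holomorphic vector field $v$ on $Y_U$ by $\sigma(-,v)=\pi^*\alpha$. It is tangent to the smooth fibres, hence to all fibres, and so it is complete. On a smooth fibre we have $\sigma_u(v)=\int_{\gamma}\sigma_u$ for all $u$. This says that $v$ is the constant vector field given by the lattice vector $\gamma$. Its time one flow is thus the identity, and we obtain an action of $\CC/\ZZ$ on $Y_U$ over $U$.

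For $y\in Y_U$, let $\ell_y$ be the loop traced by $y$ under $\mathbb{R}/\ZZ$. These loops are all homotopic, and their class is $\spe(\gamma)$. It suffices to find a fixed point.

Let $F$ be the reduced fibre over $b$, and let $G$ be the Zariski closure of the image of $\CC/\ZZ$ in the algebraic group $\Aut^0(F)$. It is connected and commutative. A closed orbit $O=Gy$ is therefore an abelian variety, possibly a point. Suppose that $y$ is not fixed by $\CC/\ZZ$. Then $\ell_y$ is a nonzero lattice vector of $O$. The class of $\omega$ is a nondegenerate alternating form on $H_1(O,\QQ)$, and $H_1(G,\QQ)\to H_1(O,\QQ)$ is surjective. So there is $\beta\in H_1(G,\QQ)$ such that $\omega$ is nonzero on the image of $\beta\otimes[\ell_y]$ under the action map
$$
H_1(G,\QQ)\otimes H_1(F,\QQ)\longrightarrow H_2(F,\QQ).
$$
But $[\ell_y]=\spe(\gamma)$ vanishes in $H_1(F,\QQ)$, a contradiction.
\end{proof}

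\begin{Lem}\label{Lem-kernel}
If $\pi$ has no multiple fibres in codimension one, then $\ker(\spe)\subset V$.
\end{Lem}
\begin{proof}
Remove from $U$ a closed analytic subset of codimension at least two, so that $\Delta$ is a smooth divisor in the remaining open set $U'$. Let $W$ be a small ball around a point of $\Delta\cap U'$, with monodromy $m$. There is an exact sequence
$$
\Lambda\longrightarrow H_1(Y_{W\setminus\Delta})\longrightarrow H_1(W\setminus\Delta)=\ZZ,
$$
and the middle term surjects onto $H_1(Y_W)$. The meridians of the components of $\pi^{-1}(\Delta)$ vanish in $H_1(Y_W)$. Their images in $\ZZ$ are the multiplicities of these components, and so generate $\ZZ$. Hence $\Lambda\to H_1(Y_W)$ is surjective. By Fact \ref{Fact-symp} (6), its kernel lies in $\Lambda\cap(m-1)\Lambda_{\QQ}\subset V$.

Put $Q=\Lambda/V$. The projection $\kappa:\Lambda\to Q$ is $\Gamma$-invariant, so it is a section of $R^1\pi_*Q$ over $U\setminus\Delta$. By the previous paragraph, it comes from a unique element of $\Hom(H_1(Y_W),Q)$ for each $W$. It therefore extends over $U'$. Since $U'$ is $2$-connected, the Leray spectral sequence lifts $\kappa$ to $H^1(Y_{U'},Q)$. By Fact \ref{Fact-symp} (5), the complement of $Y_{U'}$ in the manifold $Y_U$ has codimension at least two, so this group equals $H^1(Y_U,Q)$. Thus $\kappa$ factors through $\spe$.
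\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-B}]
The map $\spe$ kills each $(m-1)\Lambda$. So if $\gamma\in\Lambda^{\Gamma}\cap V_{\QQ}$, then $\spe(\gamma)$ is torsion. It is zero by Proposition \ref{Prop-torsion}, and $\gamma\in V$ by Lemma \ref{Lem-kernel}.
\end{proof}

\section{Relative Prym varieties}\label{sec-prym}

We fix a Prym datum $(S,i,D)$ with $n\ge2$.

\subsection{Base points}

\begin{Lem}\label{Lem-bp}
The system $|L|$ has a base point if and only if $D$ is hyperelliptic, $g\ge1$ and $d\le1$.
\end{Lem}
\begin{proof}
Since the $2$-form of $S$ is anti-invariant, taking residues maps $H^0(T,L)$ onto $H^0(D,\omega_D)^-$. So the preimages of the base points are the common zeros of the anti-invariant forms on $D$.

Suppose first that $D$ has a hyperelliptic involution $j$ and that $g\ge1$, so that $j\ne i$. Put $k=ij$. The anti-invariant forms for $i$ are the invariant forms for $k$, and they vanish at the fixed points of $k$. The involution induced by $i$ on $D/j=\PP^1$ has two fixed points. Stabilisers on $D$ are cyclic, so four points lie above them, each fixed by exactly one of $i$ and $k$. Hence $k$ has $4-2d$ fixed points, and there is a base point if $d\le1$.

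Conversely, let $x$ be a common zero. The canonical system has no base point, so $g\ge1$. Moreover $i(x)\ne x$, since the invariant forms vanish at the fixed points of $i$. The canonical map identifies $x$ with $i(x)$. Thus $D$ is hyperelliptic and $k(x)=x$, which gives $d\le1$.
\end{proof}

The next argument is that of \cite[\S 6]{ASF} for Enriques surfaces.

\begin{Prop}\label{Prop-bp}
If $|L|$ has a base point, then $\cP$ is birational to a moduli space of stable sheaves on a K3 surface which is a manifold of $K3^{[n]}$ type.
\end{Prop}
\begin{proof}
Let $j$ be the involution of $S$ given by Fact \ref{Fact-K3} (2). It commutes with $i$, and $k=ij$ is a symplectic involution. By the previous proof, a point $x\in S$ above a base point is fixed by $k$. Let $S'$ be the K3 surface resolving $S/k$. For $t\in|L|^{\circ}$ with preimage $D_t$, the curve $C'_t=D_t/k$ is smooth of genus $n$ and embeds in $S'$. It has intersection number one with the exceptional curve above $x$, so its class is primitive. The map $t\mapsto C'_t$ is injective and $\dim|C'_t|=n$, so it is birational onto this linear system.

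The cover $D_t\to C'_t$ is ramified at $x$. Pullback therefore embeds the Jacobian of $C'_t$ in that of $D_t$. The image is the identity component of the fixed locus of $k^*=-i^*$, which is the Prym variety. We conclude by Fact \ref{Fact-K3} (3).
\end{proof}

\subsection{Minimal models}

We combine the fixed locus construction of \cite{MT}, \cite{ASF} and \cite{BCGPSV} with the minimal model program, as is done for other Lagrangian fibrations in \cite{Sac}.

\begin{Prop}\label{Prop-min}
Suppose that $L$ is ample. Then $\cP\to|L|^{\circ}$ extends to a morphism $Y\to|L|$ with a section, where $Y$ is projective, $\QQ$-factorial and terminal, and $K_Y\sim0$. If $\cP$ has a smooth model, then $Y$ is a symplectic manifold and $\cP$ is saturated at every point of $|L|$.
\end{Prop}
\begin{proof}
Let $\cM^s$ be the moduli space of sheaves with Mukai vector $(0,D,1-g(D))$ which are stable for the polarisation $D$. It is smooth, with Mukai's symplectic form $\sigma$. Both $i^*$ and duality reverse the sign of $\sigma$, so
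$$
\tau(F)=i^*\mathcal{E}xt^1(F,\cO_S(-D))
$$
is a symplectic involution of $\cM^s$ (see \cite[\S 3]{ASF} and \cite[\S 2.2]{BCGPSV}).

For every $D'\in|D|$, the sheaf $\cO_{D'}$ is stable. Indeed, for a proper subcurve $D_1$, the required inequality
$$
\frac{\chi(\cO_{D_1})}{DD_1}>\frac{\chi(\cO_{D'})}{D^2}
$$
reads $D_1(D'-D_1)>0$, and ample divisors are numerically connected. The structure sheaves of the preimages of the members of $|L|$ thus lie in one component $\cP'$ of the fixed locus of $\tau$. This component is smooth and symplectic, it contains $\cP$ as an open subset, and the support map $\cP'\to|L|$ has a section.

Let $W\to|L|$ be a smooth projective compactification of $\cP'$. The variety $\cP$ also lies in the smooth locus of the space $\cM$ of Fact \ref{Fact-K3} (3), and $\sigma$ extends to a resolution of $\cM$. It follows that $\sigma$ is regular on $W$. The divisor $M$ of $\sigma^n$ is effective and disjoint from $\cP'$. It is vertical, because $\cP$ is proper over $|L|^{\circ}$. Thanks to the section, every prime divisor of $|L|$ is dominated by a prime divisor of $\cP'$. Fact \ref{Fact-symp} (4) now gives $Y$. All the contracted curves lie in the successive transforms of $M$, so $\cP'$ is still open in $Y$.

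If $\cP$ has a smooth model, then $Y$ is smooth by Fact \ref{Fact-symp} (1). The form $\sigma$ is then regular and nondegenerate on $Y$. It vanishes on the Jacobians of the smooth members of $|D|$, so $Y\to|L|$ is a Lagrangian fibration and Theorem \ref{Thm-B} applies.
\end{proof}

\subsection{Deformations}

Let $(I,0)$ be a smooth connected pointed algebraic curve. A \textit{family of Prym data} over $I$ is a flat projective family of K3 surfaces $S_t$, with an antisymplectic involution and an invariant family of smooth ample Cartier divisors $D_t$, none of them fixed pointwise. We allow $S_0$ to have rational double points, and require the other fibres to be smooth. The Prym datum at $0$ is obtained on the minimal resolution of $S_0$.

\begin{Lem}\label{Lem-open}
In a family of Prym data, if $\cP_0$ has a smooth model, then so does $\cP_t$ for all $t$ near $0$.
\end{Lem}
\begin{proof}
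Since $H^1(S_t,\cO(D_t))=0$, the systems $|L_t|$ form a projective bundle over $I$. The $\cP_t$ are therefore the fibres of a smooth quasi-projective morphism. Compactify it over $I$. The closure of each $\cP_t$ is a component of multiplicity one of its fibre. It is birational to a $K$-trivial variety with canonical singularities, by hypothesis if $t=0$ and by Proposition \ref{Prop-min} otherwise. In particular it is not uniruled.

After a base change, Fact \ref{Fact-symp} (3) gives a projective family of $K$-trivial varieties $X_t$ with canonical singularities, birational to the $\cP_t$. A $\QQ$-factorial terminalisation of $X_0$ exists by \cite{BCHM}, and it is a symplectic resolution by Fact \ref{Fact-symp} (1). By Fact \ref{Fact-symp} (2), the nearby $X_t$ are bimeromorphic to K\"ahler symplectic manifolds. These are Moishezon, and hence projective.
\end{proof}

\begin{Lem}\label{Lem-gen}
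Every Prym datum occurs at $0$ in a family in which $i$ acts trivially on $\Pic S_t$ for all but countably many $t$.
\end{Lem}
\begin{proof}
Let $S_0$ be obtained from $S$ by contracting the curves orthogonal to $D$. We first check that its singular points can be smoothed equivariantly. This is clear for two points exchanged by $i$. At a fixed point, write $S_0=\{h=0\}\subset\CC^3$, with $i$ linear and $i^*h=\pm h$. If $h$ is invariant, take $h=\epsilon$. Otherwise the fixed subspace of $i$ lies in $S_0$, so it has dimension at most one. Take $h=\ell$ for a small general anti-invariant linear form $\ell$. This surface is smooth outside the fixed subspace by Bertini's theorem. Along that subspace, $dh$ describes at most a curve in a space of dimension at least two, which $\ell$ avoids.

The deformations of $S_0$ are unobstructed and map smoothly onto the deformations of its singular points, because $H^2(S_0,T_{S_0})=0$; see \cite{BW}. Taking invariants, the same holds for equivariant deformations. So the general equivariant deformation is smooth. Since $H^2(\cO)$ is anti-invariant, the linearised line bundle $\cO(D)$ extends to every equivariant deformation. Its invariant sections extend too, as $H^1(\cO(D))=0$. By the local Torelli theorem, the periods of the smooth equivariant deformations fill an open subset of the period domain of the anti-invariant lattice. A very general one therefore has no anti-invariant divisor class.

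Finally, these deformations are induced by the fixed locus of $i$ in a Hilbert scheme of pairs $(S_t,D_t)$. In this locus, join $(S_0,D)$ to a very general smooth deformation by an irreducible curve. Normalise the curve and discard the finitely many other bad fibres.
\end{proof}

\subsection{Obstructing curves}

A curve on $T$ is \textit{admissible} if it is reduced and its scheme-theoretic intersection with $B$ is finite and reduced. Its preimage is then reduced, and $i$ acts freely on the singular points of the preimage. An integral admissible curve is \textit{split} if its preimage is reducible, and \textit{nonsplit} otherwise. It is nonsplit as soon as it meets $B$. Let $s(C')$ denote the number of nonsplit components of an admissible curve $C'$.

An admissible $C_0\in|L|$ is \textit{obstructing} if $s(C_0)\ge2$ and the locus $\{s\ge2\}$ has codimension at least two in a neighbourhood of $C_0$.

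\begin{Prop}\label{Prop-obs}
If $|L|$ is base point free and $C_0$ is obstructing, then $\cP$ is not saturated at $C_0$.
\end{Prop}
\begin{proof}
Let $C'\in|L|$ be any admissible curve, $D'$ its preimage, and $D_t$ the preimage of a nearby member of $|L|^{\circ}$. Then $\Lambda=H_1(D_t)^-$. Put $\cV'=\ker(H_1(D_t)\to H_1(D'))$. It is a primitive sublattice, because $H_1(D')$ is torsion free. Let $M_x\subset D_t$ be the Milnor fibres at the singular points $x$ of $D'$. The homology sequence of the pair $(D_t,\bigsqcup M_x)$ gives an exact sequence of $\ZZ[\ZZ/2]$-modules
$$
0\longrightarrow H_2(D')/\ZZ[D']\stackrel{\partial}{\longrightarrow}\bigoplus_xH_1(M_x)\longrightarrow\cV'\longrightarrow0.
$$
The middle term is a free module, and $H_2(D')$ is the permutation module on the components of $D'$. Tate cohomology therefore gives
\begin{equation}\label{eq-Tate}
(\cV')^-/(1-i)\cV'\cong\hat H^0\big(\ZZ/2,H_2(D')/\ZZ[D']\big)\cong(\ZZ/2)^{\max(s(C')-1,\,0)}.
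\end{equation}

Apply this to $C_0$, writing $D_0$ and $\cV$ for $D'$ and $\cV'$. Let $D_1$ be an invariant component of $D_0$. Then $\partial[D_1]$ is the sum of the links of $D_1$ at the singular points of $D_0$. Keep one point from each pair $\{x,i(x)\}$, and let $\gamma\in\cV$ be the sum of the corresponding links. Then $\gamma\in\cV^-$, and it corresponds to $[D_1]$ under \eqref{eq-Tate}. Since $s(C_0)\ge2$, we get
$$
\gamma\notin(1-i)\cV.
$$
The family of curves is topologically trivial near $C_0$ outside the interiors of the Milnor balls, so $\gamma\in\Lambda^{\Gamma}$.

As $|L|$ is base point free, the total space of the family of the curves $D_t$ is a projective bundle over $S$, and so it is smooth. Fact \ref{Fact-symp} (6) gives $\cV_{\QQ}=\sum_m(m-1)H_1(D_t,\QQ)$. Taking anti-invariant parts, we find $\gamma\in V_{\QQ}$.

Now let $m$ be a meridian around a general point $C'$ of a branch of the discriminant at $C_0$. Then $C'$ is admissible and $s(C')\le1$. We have $(m-1)\Lambda\subset\cV'\subset\cV$ and $\cV'$ is primitive. By \eqref{eq-Tate},
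$$
\Lambda\cap(m-1)\Lambda_{\QQ}\subset(\cV')^-=(1-i)\cV'\subset(1-i)\cV.
$$
Hence $V\subset(1-i)\cV$, and $\gamma\notin V$.
\end{proof}

\begin{Lem}\label{Lem-2conn}
Let $C_0\in|L|$ be admissible and reducible, with only nonsplit components. If $C_1C_2\ge2$ for every decomposition $C_0=C_1+C_2$ into nonzero effective divisors, then $C_0$ is obstructing.
\end{Lem}
\begin{proof}
Nearby curves have only nonsplit components. Indeed, two components of their preimages exchanged by $i$ would converge to the same invariant subcurve of the reduced curve $f^{-1}(C_0)$. Let $\sum Z_j$ be a nearby reducible curve. Its decompositions specialise to decompositions of $C_0$, so $\sum_{j<l}Z_jZ_l\ge2$. By \eqref{eq-nu},
$$
\sum_j\dim|Z_j|=\sum_j\nu(Z_j)=\nu(L)-\sum_{j<l}Z_jZ_l\le n-2.
$$
Only finitely many classes of curves $Z_j$ occur.
\end{proof}

\section{Existence of obstructing curves}\label{sec-exist}

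Throughout this section we assume that $i$ acts trivially on $\Pic S$, that $L$ is ample and base point free, and that $g\ge1$. We write $K=K_T$. Our goal is the following statement.

\begin{Prop}\label{Prop-exist}
Either $|L|$ contains an obstructing curve, or $|-2K|$ is base point free and $|L|$ contains one after $B$ is replaced by a general member of $|-2K|$.
\end{Prop}

The curve will usually be the sum of a curve $E$ of small degree and a general member of $|L-E|$. The surface $T$ may have infinitely many negative curves, and $-K$ need not be effective, so we control its linear systems through $S$.

\subsection{Curves and pencils}

We record five observations.

\begin{itemize}
\item[(O1)] Every $(-2)$-curve on $S$ is invariant, so it contains a fixed point. The components of the preimage of a negative curve on $T$ are linearly equivalent, so this preimage is a single $(-2)$-curve. Thus the negative curves on $T$ are $(-4)$-curves contained in $B$, and $(-1)$-curves meeting $B$ transversally in two points. If $T$ is an Enriques surface, neither $S$ nor $T$ has negative curves.

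\item[(O2)] An integral curve $Z$ with $LZ=1$ is mapped birationally onto a line by $|L|$, so it is smooth and rational. If $A$ is a fibre of a fibration $T\to\PP^1$, then $LA\ge2$, because $C$ is not rational.

\item[(O3)] Every genus one pencil $|F|$ on $S$ is preserved by $i$. If $i$ acts trivially on its base, then $F\sim f^*A$ for a pencil $|A|$ of rational curves with $AB=4$; we call this \textit{type I}. Otherwise we have \textit{type II}: the pencil descends to a genus one pencil $|A|$ with $f^*A\sim2F$ and $KA=0$. In that case $B$ lies in the two \textit{special} fibres below the invariant fibres of $|F|$. A component of a special fibre which is not contained in $B$ has even multiplicity. By (O1), this applies to every vertical $(-1)$-curve.

\item[(O4)] Let $N$ be nef and suppose that $|f^*N|$ has a base point. Write $f^*N\sim\Theta+mF$ as in Fact \ref{Fact-K3} (1). Since $F\cdot f^*N$ is odd, the pencil has type II. The section $\Theta$ is then the preimage of a $(-1)$-curve $E'$ with $E'A=1$. We get $N\sim E'+\mu A$, where $\mu=m/2=NE'+1$ is a positive integer. In particular $NA=-KN=1$.

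\item[(O5)] If $|f^*N|$ is base point free, then $|N|$ has no base point on $B$, because anti-invariant sections vanish on the ramification curve.
\end{itemize}

\begin{Lem}\label{Lem-member}
Let $N$ be nef and big, with $|f^*N|$ base point free. Then a general member of $|N|$ is integral, admissible and nonsplit.
\end{Lem}
\begin{proof}
We have $-KN\ge0$ and $\dim|N|=\nu(N)>0$. Let $Z$ be the fixed part of $|N|$ and $N'$ the moving part, and suppose that $Z\ne0$. By (O5), $Z$ is disjoint from $B$. So its components are orthogonal to $K$, and $Z$ is nef by (O1). Since $h^0(Z)=1$, Riemann--Roch gives $Z^2=0$. Therefore $N'Z=NZ>0$ and
$$
\dim|N'|=\nu(N)=\nu(N')+N'Z.
$$
By \eqref{eq-nu}, $N'$ is not big. So $N'\sim mA$ for a fibration $|A|$ over $\PP^1$, with $m=\dim|N'|$ and $\nu(N')\ge0$. This forces $AZ=1$. One component of $Z$ is then a smooth rational curve orthogonal to $K$, contradicting (O1).

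The system $f^*|N|$ thus has no fixed part. By Bertini's theorem its general member is integral, unless it is a sum of $m\ge2$ members of a linear pencil. Let $H$ be the class of such a pencil. Then $H^2\ge2$ and
$$
m\ge\dim|N|=\tfrac14m^2H^2-\tfrac12KN.
$$
This forces $m=H^2=\dim|N|=2$ and $KN=0$. So all sums of two members of the pencil are invariant, and hence so is each member. Then $H\sim f^*A$ with $A^2=1$ and $KA=0$, whereas $A^2+KA$ is even. The general member of $f^*|N|$ is therefore integral. Admissibility follows from (O5) and Bertini's theorem on $B$.
\end{proof}

\subsection{Subtracting a curve}

\begin{Lem}\label{Lem-subtract}
Suppose that $T$ has Picard number at least three. Then one of the following holds:
\begin{itemize}
\item[(i)] $T$ is a del Pezzo surface and $L\sim-aK$, with $aK^2=2$.
\item[(ii)] $T$ is a rational elliptic surface with irreducible fibres $A\sim-K$, and $L\sim E+E'+\mu A$ for two sections $E$, $E'$ and some $\mu\ge1$.
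\item[(iii)] There is an integral admissible nonsplit curve $E$, with $E^2\le0$ and $-KE\le1$, such that $N=L-E$ is nef, $|f^*N|$ is base point free and $NE\ge2$. Moreover, if $N^2=KN=0$, then $LN=2$.
\end{itemize}
\end{Lem}
\begin{proof}
Suppose that $T$ is an Enriques surface. There is a half-fibre $E$ of a genus one pencil with $a^2\le L^2$, where $a=LE$ (\cite[Corollary 2.7.1]{CD}). Its preimage is a fibre of a genus one pencil on $S$, and is integral by (O1). We have $a\ge2$ by (O2). So $NE=a\ge2$ and $N^2=L^2-2a\ge a(a-2)\ge0$. If $N^2=0$, then $a=2$ and $LN=2$. Now (iii) follows from (O1) and (O4).

From now on $T$ is rational. We will use the following claim twice.

\smallskip
\textit{Claim. Let $E$ be a $(-1)$-curve with $L^2\ge2LE+1$, such that $LE'\ge LE$ for every $(-1)$-curve $E'$ meeting $E$. Then $N=L-E$ is nonnegative on every integral curve other than the $(-4)$-curves.}
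\smallskip

Indeed, $N^2\ge0$ and $LN>0$, so by the Hodge index theorem only negative curves matter. We have $NE=LE+1\ge2$. If $NE'<0$ for another $(-1)$-curve, then $m=EE'>LE'\ge LE$. The effective divisor $E+mE'$ has square $m^2-1>0$, while $N(E+mE')\le LE+1-m\le0$. This contradicts the Hodge index theorem.

\smallskip
\textit{Step 1.} Let $E$ be a $(-1)$-curve of minimal degree $a=LE$. All $K$-negative extremal rays are spanned by $(-1)$-curves, so $J=L+aK$ is nef by the cone theorem. We have $d\ge1$ and
$$
L^2=ad+LJ.
$$
If $d\ge2$, then $L^2\ge2a+1$, unless $d=2$ and $J=0$, which is case (i). Suppose that $d=1$. An anticanonical curve would be integral of degree one and arithmetic genus one, contrary to (O2). So $K^2<0$ by Riemann--Roch. Then $-KJ=1-aK^2\ge a+1$, and
$$
L^2=a+J^2-aKJ\ge a^2+2a\ge2a+1.
$$
We may therefore assume that the Claim applies to $E$. Put $N=L-E$. If $N^2=KN=0$, then $d=1$ and $L^2=2a+1$, which gives $a=1$ and $LN=2$.

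\smallskip
\textit{Step 2.} Suppose that $N$ is nef. Then (iii) holds, unless $N\sim E'+\mu A$ as in (O4). In that case
$$
0\ge LE-LE'=\mu(EA-1)\qquad\text{and}\qquad EA+1=LA\ge2.
$$
So $E$ is a section. Since $L$ is ample, every component of a fibre meets $E$ or $E'$, and thus has multiplicity one. By (O3), there are no vertical $(-1)$-curves, so $A\sim-K$. There are no $(-2)$-curves on $T$, so the fibres are irreducible. This is case (ii).

\smallskip
\textit{Step 3.} Suppose that $NR<0$ for a $(-4)$-curve $R$. Since $ER\le EB=2$, we have $LR=1$ and $ER=2$. The two $(-2)$-curves above $E$ and $R$ form a fibre of a pencil of type II, with $A=2E+R$. A multiple fibre of $|A|$ would be special and double. There is none, because $LA=2a+1$ is odd.

Consider a reducible fibre, and let $u$ and $w$ be the total multiplicities of its $(-1)$-curves and its $(-4)$-curves. Then $KA=0$ gives $u=2w$, and $2a+1\ge au+w$ gives $w=1$. By (O3), the fibre is $2E_j+R_j$, with $LE_j=a$ and $LR_j=1$. Contracting the $E_j$ gives a relatively minimal rational elliptic surface $T_0$ with $K_{T_0}\sim-A$. Its $(-1)$-curves are its sections. They avoid the singular points of the fibres, so they are also $(-1)$-curves on $T$, disjoint from the $E_j$.

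Since $JE_j=0$, the nef divisor $J$ comes from $T_0$. Choose a section $E_*$ with $c=JE_*$ minimal. Then $J-cA$ is nef by the cone theorem on $T_0$. So every horizontal $(-1)$-curve $E'$ on $T$ satisfies
$$
LE'=JE'+a\ge c+a=LE_*.
$$
We also have $L(J-cA)\ge-aK(J-cA)=aJA=a(2a+1)$, and hence
$$
L^2=ad+LJ\ge a+(a+c)(2a+1)\ge2LE_*+2.
$$
The Claim applies to $E_*$. The $(-4)$-curves are vertical, so they meet $E_*$ at most once. Therefore $N_*=L-E_*$ is nef and big.

Suppose that $|f^*N_*|$ has a base point. By (O4), $d=2$ and there is a pencil $|A'|$ of type II with $N_*A'=1$. If the second special fibre of $|A|$ were reducible, we would have $LB=2$ and $d=1$. So it is irreducible, and it is contained in $B$ by (O3). It is then vertical for $|A'|$, whence $A'\sim A$. But $N_*A=2a\ne1$. So (iii) holds for $E_*$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-exist}}

If $T=\PP^2$, then $C$ has degree at least three; let $A$ be a line. If $T$ is a Hirzebruch surface, let $A$ be a fibre of a ruling. In both cases $L-A$ is big and base point free, and $A(L-A)\ge2$, since $L$ is ample and $g\ge1$. General members of $|A|$ and $|L-A|$ are integral and meet $B$, and their sum is admissible. It is obstructing by Lemma \ref{Lem-2conn}. It remains to treat the three cases of Lemma \ref{Lem-subtract}.

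\smallskip
\textit{Case (i).} Let $E$ be a $(-1)$-curve. We have $(L-E)^2=K(L-E)=-1$, so $L-E$ is the class of a $(-1)$-curve $E'$, and $EE'=a+1\ge2$. The system $|-2K|$ is base point free. For general $B$, the curve $E+E'$ is admissible, and Lemma \ref{Lem-2conn} applies.

\smallskip
\textit{Case (ii).} We may assume that $E\ne E'$. Indeed, if $E=E'$, then $\mu=LE+2\ge3$, and contracting $E$ gives a del Pezzo surface of degree one. Its bi-anticanonical class pulls back to $2E+2A$. As in Case (i), this class is a sum of two distinct $(-1)$-curves, which are sections.

Let $B\in|2A|$ be general, and let $C_0$ be the sum of $E$, $E'$ and $\mu$ general fibres. It is admissible. Fibres other than those in $B$ are split, so $s(C_0)=2$, and a nearby curve with $s\ge2$ consists of two sections and some fibres. Each of these sections has the class of a subcurve of $C_0$, so its class is $E+cA$ or $E'+cA$. Its square is $-1$, so $c=0$. The locus $\{s\ge2\}$ thus has dimension $\mu$ at $C_0$. Since $n=\nu(L)=EE'+2\mu$, its codimension is $EE'+\mu=LE+1\ge2$.

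\smallskip
\textit{Case (iii).} By (O5), a general $Z\in|N|$ avoids $E\cap B$. We check that Lemma \ref{Lem-2conn} applies to $C_0=E+Z$. If $N^2>0$, this follows from Lemma \ref{Lem-member}. Otherwise $f^*N\sim mF$ for a genus one pencil $|F|$.

If the pencil has type I, then $Z$ is a sum of $m$ general members of $|A|$. They meet $B$ transversally, and $EA=LA\ge2$, as required.

If it has type II, then $KN=0$. So $LN=2$ and $d=-KE\le1$. By Lemma \ref{Lem-bp}, $D$ is not hyperelliptic, and hence $DF\ge3$. Since $m\,DF=2LN=4$, we have $m=1$. The system $|N|$ is nonempty by Riemann--Roch, and $Z$ is disjoint from $B$ by (O5). Its preimage is a fibre of $|F|$ without fixed points, so it is integral by (O1). Thus $Z$ is integral and nonsplit, and $ZE\ge2$. \qed

\section{Proofs of the main results}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{Thm-A}]
Suppose that $g=0$. Then $n=g(D)$, so $f^*|L|=|D|$. This system is base point free, and $\cP$ is its relative Jacobian. By Fact \ref{Fact-K3} (3) and Fact \ref{Fact-symp} (1), a smooth model exists exactly in cases (b) and (c), and it can be taken of the stated type. Case (a) is Proposition \ref{Prop-bp}.

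Suppose now that $g\ge1$, that $|L|$ is base point free, and that $\cP$ has a smooth model. The first two conditions persist under small deformations, and so does the third by Lemma \ref{Lem-open}. By Lemma \ref{Lem-gen}, we may therefore assume that $L$ is ample and that $i$ acts trivially on $\Pic S$. Apply Proposition \ref{Prop-exist}. In its second alternative, we move $B$ in a general pencil of $|-2K_T|$ and use Lemma \ref{Lem-open} once more.

We arrive at a Prym datum for which $L$ is ample and base point free, $\cP$ has a smooth model, and $|L|$ contains an obstructing curve $C_0$. Then $\cP$ is saturated at $C_0$ by Proposition \ref{Prop-min}, which contradicts Proposition \ref{Prop-obs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-res}]
A projective symplectic resolution of $\bar{\cP}$ is a smooth model. Conversely, if a smooth model exists, then every $\QQ$-factorial terminalisation of $\bar{\cP}$ is smooth by Fact \ref{Fact-symp} (1). By \cite[Corollary 2]{Nam2}, a projective symplectic variety is smoothable if and only if its $\QQ$-factorial terminalisations are smooth.
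\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-C}]
For a very general datum, $i$ acts trivially on $\Pic S$. In the second alternative of Proposition \ref{Prop-exist}, we only needed $B$ to be transversal to the union of two $(-1)$-curves. There are countably many such pairs, and for each of them this is a dense open condition on the deformation space. So $|L|$ contains an obstructing curve $C_0$, and $\cP$ is not saturated at $C_0$.

A fibration which is generically a torsor under $\cP$ has the same local system of first homology groups over a dense open subset. It is therefore not saturated at $C_0$ either. But a Lagrangian fibration of a compact hyperk\"ahler manifold over $\PP^n$ has no multiple fibres in codimension one (\cite{Kim}, \cite{KOS}, \cite{KV}). This contradicts Theorem \ref{Thm-B}.
\end{proof}

\end{document}
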